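\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The structure of higher sumsets: a self-contained proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother
\subjclass[2020]{Primary 11B13; Secondary 11D07}
\keywords{Sumsets, Frobenius problem, Davenport transform}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $A$ be a finite set of integers with $\min(A)=0$ and $\gcd(A)=1$.
Granville and Walker determined the sumset $mA$ for all
$m\ge\max(A)-|A|+2$, and Lev added a sharp lower bound for the length of its
central block of consecutive integers. We prove both results from scratch by
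two short counting arguments modulo $\max(A)$. The proof needs neither
Kneser's nor Olson's theorem, nor any earlier result on blocks in sumsets,
and three-element sets require no special treatment.
\end{abstract}

\maketitle

\section{Background, motivation, and summary of the proof}

Throughout, $A$ is a set of $n\ge 3$ integers with $\min(A)=0$, $\max(A)=l$,
and $\gcd(A)=1$, and $mA$ is the set of sums of $m$ elements of $A$, with
repetitions allowed. Let $\cS$ and $\cS'$ be the additive semigroups
generated by $A$ and by $l-A$. Each of them misses only finitely many
nonnegative integers. These form the \emph{exceptional sets} $\cE$ and
$\cE'$, and $\max(\cE)$ is the \emph{Frobenius number} of $A$. The maximum of
an empty exceptional set is taken to be $-1$, and $\min(ml-\cE')$ always
means $ml-\max(\cE')$.

If $g\in mA$, then $g\in\cS$ and $ml-g\in\cS'$. Nathanson discovered that for
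large $m$ these two necessary conditions are also sufficient. His result can
be put as follows.

\begin{theorem}[Nathanson \cite{n}]\label{t:n}
For every integer $m\ge l^2(n-1)$,
\begin{equation}\label{e:str}
  mA=[0,ml]\stm\big(\cE\cup(ml-\cE')\big).
\end{equation}
\end{theorem}

The threshold was lowered by Wu, Chen, and Chen \cite{wcc} and by Granville
and Shakan \cite{gs}, whose conjectured bound was then confirmed.

\begin{theorem}[Granville--Walker \cite{gw}]\label{t:gw}
Equality \eqref{e:str} holds for every integer $m\ge l-n+2$.
\end{theorem}

Lev found a shorter proof of Theorem~\ref{t:gw}, and showed in addition that
the two sets removed in \eqref{e:str} are far apart. This is the main theorem
of \cite{l22}, and the subject of the present note.

\begin{theorem}[Lev {\cite[Theorem~3]{l22}}]\label{t:main}
Put $M:=l-n+2$, and define integers $k\ge1$ and $r\in[0,n-3]$ by
$l-1=k(n-2)+r$. Every integer $m\ge M$ satisfies \eqref{e:str} and
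\begin{equation}\label{e:block}
  \min(ml-\cE')-\max(\cE)\ge(m-M+1)l+\Delta,
\end{equation}
where
  $$ \Delta:=l(k-1)(n-3)+rk(n-3)+r^2+k+1\ge2. $$
In particular, $[\max(\cE)+1,\min(ml-\cE')-1]$ is a nonempty subset of $mA$.
\end{theorem}

Examples with equality in \eqref{e:block} are given in \cite{l22}. That paper
also contains a separate stability theorem, which we do not discuss.

The proof in \cite{l22} has three outside ingredients. Olson's addition
theorem \cite{o} handles the two ends of $[0,ml]$, where \cite{gw} used
Kneser's theorem. A result of \cite{gs} handles the case $n=3$. Finally, two
theorems from \cite{l97} on long blocks in sumsets supply the middle of
$[0,ml]$ and the estimate \eqref{e:block}. These last theorems contain
Dixmier's bound \cite{d} for the Frobenius number. Behind them stand the
growth estimate of \cite{l96}, the Lev--Smeliansky inequality \cite{ls}, and
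again Kneser's theorem. There is also an algebraic route to \eqref{e:str}: Hoa
and Tien \cite{ht} obtain a finer threshold, depending on the two largest gaps
of $A$, from L'vovsky's bound for the regularity of monomial curves.

Our goal is to prove Theorem~\ref{t:main} with none of these ingredients. The
only fact about sumsets that we take for granted is that
$|X+Y|\ge|X|+|Y|-1$ for finite nonempty sets of integers.

For \eqref{e:str} we compare a representation of $g$ with a shortest
representation of its residue modulo $l$. Counting the residues of partial
sums is the method of \cite{gs,gw,l22}, and the partial sums of two
representations were compared by Nitsche \cite{ni} in his work on monomial
curves. What we add is the choice of the two representations and their
arrangement in opposite orders. This prevents the relevant partial sums from
colliding, so the box principle replaces the addition theorem.

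For \eqref{e:block} we bound $|\cE|+|\cE'|$ by adding up increments of
sumsets, following the strategy of \cite{d,l96}. The key inequality is a form
of that of Lev and Smeliansky \cite{ls}, and the idea of gaining elements
inside one residue class by adding in $\Z$ is theirs. We prove it directly with
Davenport's transform \cite{da}, and apply it to the right-hand side of
\eqref{e:str} instead of $mA$, which makes the iteration immediate.

The two lemmas that carry the argument are proved in Section~\ref{s:toolbox},
and Theorem~\ref{t:main} is deduced in Section~\ref{s:main}.

\section{The toolbox}\label{s:toolbox}

Congruences are modulo $l$ unless another modulus is named, and the empty
sequence has sum $0$.

\begin{lemma}\label{l:two}
Let $g\in\cS$, and let $(b_1,\dots,b_t)$ be a shortest sequence of elements
of $A$ with $b_1+\dots+b_t\equiv g$. If $b_1+\dots+b_t>g$, then $g\in MA$.
\end{lemma}

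\begin{proof}
Since $g\in\cS$, there are sequences of elements of $A$ whose sum is congruent
to $g$ and does not exceed $g$. Among the shortest of them, choose one with the
largest sum, say $(a_1,\dots,a_u)$. Then
  $$ g=a_1+\dots+a_u+vl,\qquad v\ge0, $$
and it suffices to prove that $u+v\le M$. By minimality, $1\le t\le u$ and
neither sequence has a term equal to $0$ or $l$.

Arrange the terms so that $a_1\le\dots\le a_u$ and $b_1\ge\dots\ge b_t$, and
put $\sigma_i:=a_1+\dots+a_i$ and $\tau_j:=b_1+\dots+b_j$. From
$tl>\tau_t\ge g+l\ge(v+1)l$ we get $v+1<t$. The opposite orderings give
\begin{equation}\label{e:avg}
  \frac{\sigma_j}{j}\le\frac{\sigma_t}{t}<\frac{\tau_t}{t}\le\frac{\tau_j}{j},
  \qquad 1\le j\le t.
\end{equation}
We claim that no two entries of the following list are congruent:
  $$ \text{the elements of }A\stm\{l\};\qquad
     \sigma_2,\dots,\sigma_u;\qquad \tau_2,\dots,\tau_{v+1}. $$
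The list has $(n-1)+(u-1)+v$ entries, so the claim yields $u+v\le l-n+2=M$.

The elements of $A\stm\{l\}$ are pairwise incongruent. If two partial sums of
the same sequence were congruent, deleting the terms between them would
contradict the minimality of $u$ or $t$. If $\tau_j\equiv a\in A$ with
$j\ge2$, then replacing $b_1,\dots,b_j$ by $a$ would contradict the minimality
of $t$.

It remains to exclude $\sigma_i\equiv y$, where $i\ge2$ and $y$ is either an
element of $A\stm\{l\}$, in which case we set $j:=1$, or one of the listed sums
$\tau_j$. Thus $y$ is a sum of $j\le v+1$ elements of $A\stm\{l\}$. If $j>i$,
replacing $b_1,\dots,b_j$ by $a_1,\dots,a_i$ contradicts the minimality of
$t$. If $j\le i$, replace $a_1,\dots,a_i$ by the $j$ summands of $y$. The sum
changes by $y-\sigma_i$, a multiple of $l$ smaller than $(v+1)l$, so it is
still congruent to $g$ and at most $g$. For $j<i$ the new sequence is shorter,
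and for $j=i$ it has the same length and, by \eqref{e:avg}, a larger sum. Both
contradict the choice of $(a_1,\dots,a_u)$.
\end{proof}

\begin{lemma}\label{l:new}
Let $X\seq\Z$ be finite, let $0\in B\seq[0,l-1]$, and put $C:=X+B+l\Z$. If
$C+B\ne C$, then at least $|B|-1$ elements of $X+B$ lie outside $X+l\Z$.
\end{lemma}

\begin{proof}
Call such elements \emph{new}. We use induction on $|B|$, the case $B=\{0\}$
being vacuous. By assumption there are $x\in X$ and $b,c\in B$ with
$z:=x+b+c\notin C$. Following Davenport, let
  $$ Q:=\{y\in B\colon z-y\in C\},\qquad P:=B\stm Q,\qquad D:=X+P+l\Z. $$
Then $0\in P$ and $b,c\in Q$. For $y\in Q$ we have $z-y\notin D$, because
$z-y\equiv x'+p$ with $x'\in X$ and $p\in P$ would give $z-p\in C$. For each
$y\in Q$ choose $w(y)\in X+B$ congruent to $z-y$. These $|Q|$ integers are
distinct and lie outside $D$. Since $X+l\Z\seq D$, they are new.

If $D+P\ne D$, the induction hypothesis gives $|P|-1$ further new elements in
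$X+P\seq D$, and we are done.

Suppose that $D+P=D$. Then $D$ is a union of residue classes modulo
$d:=\gcd(P\cup\{l\})$, and $|P|\le l/d$. Let
  $$ X_x:=X\cap(x+d\Z),\qquad B_b:=B\cap(b+d\Z),\qquad B_c:=B\cap(c+d\Z). $$
By symmetry we may assume that $|B_b|\ge|B_c|$. We count new elements in three
disjoint places.
\begin{itemize}
\item[(i)] The class $x+d\Z$ is contained in $D$, so each of its $l/d$ classes
  modulo $l$ meets $X+B$. At most $|X_x|$ of them meet $X$. This gives at least
  $l/d-|X_x|$ new elements.
\item[(ii)] The class $x+b+d\Z$ contains $z-c\notin D$, so it is disjoint from
  $D$. Hence all elements of its subset $X_x+B_b$ are new, and there are at
  least $|X_x|+|B_b|-1$ of them.
\item[(iii)] No $w(y)$ lies in the first class, and $w(y)$ lies in the second
  only if $y\in B_c$. This leaves at least $|Q|-|B_c|$ new elements outside
  both classes.
\end{itemize}
The total is at least $l/d+|Q|-1\ge|P|+|Q|-1=|B|-1$.
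\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

For integers $h\ge-1$ define
  $$ T_h:=\cS\cap(hl-\cS'). $$
Thus $T_{-1}=\varnothing$, $T_0=\{0\}$, and $T_m$ is the right-hand side of
\eqref{e:str}. Since $a\in\cS$ and $l-a\in\cS'$ for all $a\in A$, we have
$T_h+A\seq T_{h+1}$. In particular, $T_h\seq T_{h+1}$ and $mA\seq T_m$.

\subsection{The structure of the sumset}
Let $m\ge M$ and $g\in T_m$. Take a shortest sequence $(b_1,\dots,b_t)$ in $A$
whose sum $\tau$ is congruent to $g$, and write $g=\tau+jl$. Then
$(l-b_1,\dots,l-b_t)$ is a shortest sequence in $l-A$ whose sum is congruent to
$ml-g$, and this sum is $tl-\tau$.

If $0\le j\le m-t$, then $g\in(t+j)A\seq mA$. If $j<0$, then $\tau>g$, and
$g\in MA\seq mA$ by Lemma~\ref{l:two}. If $j>m-t$, then $tl-\tau>ml-g$, and the
same lemma applied to $l-A$ gives $ml-g\in m(l-A)$, that is, $g\in mA$. This
proves \eqref{e:str}.

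\subsection{The length of the block}
For $h\ge0$, let $\rho_h$ be the number of residue classes modulo $l$ that meet
$T_h$. Both $\cS$ and $\cS'$ are closed under adding $l$. Hence each of these
classes meets $T_h$ in a finite progression with difference $l$, and
$g\in T_{h-1}$ if and only if $g,g+l\in T_h$. Therefore $T_h\stm T_{h-1}$
consists of the largest terms of the progressions, one in each class, and
  $$ |T_h|-|T_{h-1}|=\rho_h. $$

We claim that $\rho_{h+1}\ge\min\{l,\rho_h+n-2\}$. Assume that $\rho_{h+1}<l$,
and take $X:=T_h$ and $B:=A\stm\{l\}$ in Lemma~\ref{l:new}. The set
$C\seq T_{h+1}+l\Z$ is a nonempty proper subset of $\Z$, so $\gcd(A)=1$ forces
$C+B\ne C$. The lemma gives $n-2$ elements of $T_{h+1}$ in classes that miss
$T_h$. They belong to $T_{h+1}\stm T_h$, so they are pairwise incongruent, and
the claim follows.

Since $\rho_0=1$, we obtain $\rho_h\ge\min\{l,h(n-2)+1\}$, and in particular
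$\rho_h=l$ for $h>k$. When $h$ is large, $\cE$ and $hl-\cE'$ are disjoint
subsets of $[0,hl]$, so
\begin{align*}
  |\cE|+|\cE'| &= hl+1-|T_h|=\sum_{i=1}^h(l-\rho_i) \\
   &\le\sum_{i=1}^k\big(l-1-i(n-2)\big)=\frac k2\,(M-1+r).
\end{align*}
Let $e:=\max(\cE)$ and $e':=\max(\cE')$. For each $x\in[0,e]$, at least one of
$x$ and $e-x$ lies in $\cE$, since otherwise $e\in\cS$. Thus $e+1\le2|\cE|$,
and likewise $e'+1\le2|\cE'|$. Consequently,
\begin{align*}
  ml-e-e' &\ge ml-k(M-1+r)+2 \\
          &= (m-M+1)l+(M-1)(l-k)-kr+2.
\end{align*}
Finally, $M-1=(k-1)(n-3)+(k-1+r)$ and $l-k=k(n-3)+r+1$, whence
\begin{align*}
  (M-1)(l-k) &= l(k-1)(n-3)+rk(n-3)+(k-1+r)(r+1) \\
             &= \Delta+kr-2.
\end{align*}
This proves \eqref{e:block}. As $\Delta\ge k+1\ge2$, the interval
$[e+1,ml-e'-1]$ is nonempty. It lies in $[0,ml]$ and avoids both $\cE$ and
$ml-\cE'$, so by \eqref{e:str} it is contained in $mA$. \qed

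\end{document}
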